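\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Quenched large deviations for excited random walks]{Quenched large deviations for excited random walks in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excited random walk on $\Z^d$ draws each step from a stack of cookies at its current site, using one cookie per visit. We prove that for $d\ge2$, in almost every realization of a stationary ergodic cookie environment, its position satisfies a large deviation principle with a deterministic convex rate function. The stacks may be infinite, the jumps are bounded, and ellipticity is assumed only through a moment condition. The principle holds jointly with the range and with other additive functionals. The proof rearranges the arrows used by the walk on a small set of sites, and shows that forbidding macroscopic backtracking does not change the rate. In dimension one convexity can fail.
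\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$ and a finite set of steps $\cE\subset\Z^d$ that contains $\pm e_1,\dots,\pm e_d$. We write $|x|$ for the maximum norm, $L=\max_{e\in\cE}|e|$ and $\Lambda_r=\{x\in\Z^d:|x|\le r\}$. A \emph{cookie environment} places at each site $x$ a sequence of probability vectors $\omega(x,1,\cdot),\omega(x,2,\cdot),\dots$ on $\cE$. On its $j$th visit to $x$ the \emph{excited random walk} steps according to $\omega(x,j,\cdot)$. We will allow the step to depend also on the directions in which the walk has left $x$ before.

Formally, let $(\Omega,\mathcal F,\PP)$ be a probability space with an ergodic measure-preserving action $(\theta_x)_{x\in\Z^d}$. For each finite word $w$ with letters in $\cE$, let $q(\omega,w,\cdot)$ be a probability vector on $\cE$, and let $F(\omega,w,\cdot)$ be a function from $\cE$ to $\R^k$. Both are measurable in $\omega$, and $F$ is bounded. After rescaling we may assume $|F|\le1$.

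A \emph{path} of length $n$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ with increments in $\cE$. The \emph{stack} of $\gamma$ at $x$ is the word formed by the steps that $\gamma$ takes from $x$, in chronological order. Its letters are called \emph{arrows}. Let $w_t$ be the stack of $(\gamma_0,\dots,\gamma_t)$ at $\gamma_t$, and put
\begin{equation}\label{weights}
\begin{aligned}
p_\omega(\gamma)&=\prod_{t<n}q(\theta_{\gamma_t}\omega,w_t,\gamma_{t+1}-\gamma_t),\\
Y(\gamma)&=\sum_{t<n}F(\theta_{\gamma_t}\omega,w_t,\gamma_{t+1}-\gamma_t).
\end{aligned}
\end{equation}
Under the \emph{quenched law} $P_{x,\omega}$, the walk $(X_0,\dots,X_n)$ equals a given path $\gamma$ starting at $x$ with probability $p_\omega(\gamma)$. We set $Y_n=Y(X_0,\dots,X_n)$ and $Z_n=(X_n,Y_n)$. Our only further assumption is that
\begin{equation}\label{moment}
\xi(\omega):=\sup_{w,e}\log\frac1{q(\omega,w,e)}\quad\text{satisfies}\quad\E\,\xi^\alpha<\infty\ \text{ for some }\alpha>d.
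\end{equation}
It holds, in particular, if the walk is uniformly elliptic.

\begin{theorem}\label{main}
Let $d\ge2$ and assume \eqref{moment}. There is a deterministic, convex, lower semicontinuous function $I:\R^{d+k}\to[0,\infty]$ such that for $\PP$-almost every $\omega$, every closed set $V$ and every open set $U$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log P_{0,\omega}(Z_n/n\in V)&\le-\inf_V I,\label{upper}\\
\liminf_{n\to\infty}\frac1n\log P_{0,\omega}(Z_n/n\in U)&\ge-\inf_U I.\label{lower}
\end{align}
\end{theorem}

\begin{remark}
Excited random walks are the case in which $q(\omega,w,\cdot)$ depends on $w$ only through its length. We need no bound on the number of cookies, no sign condition on their drifts, and no mixing. The rate function of $X_n/n$ alone is finite and continuous on the convex hull of $\cE$; see Section~\ref{sec:rate}.
\end{remark}

\begin{remark}
If $F$ is the indicator that $w$ is empty, then $Y_n$ is the number of distinct sites among $X_0,\dots,X_{n-1}$. Thus the position and the range satisfy a joint quenched large deviation principle. We do not know an earlier proof of this even for random walks in ergodic random environments.
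\end{remark}

\begin{remark}
Suppose that the cookie sequences at different sites are i.i.d.\ and that $\omega(x,j,e)\ge\kappa>0$. Put $\bar Q(w)=\E\prod_j\omega(0,j,w(j))$, where $w(j)$ is the $j$th letter of $w$. The averaged law is then of the form \eqref{weights}, with a one-point $\Omega$ and $q(w,e)=\bar Q(we)/\bar Q(w)\ge\kappa$. So Theorem~\ref{main} also gives the averaged principle for these walks.
\end{remark}

\begin{remark}
Theorem~\ref{main} is false as stated for $d=1$, because convexity can fail (Section~\ref{sec:one}). We do not address the existence of a non-convex rate function in that case.
\end{remark}

When $q$ does not depend on $w$, the process is a random walk in a random environment (RWRE). Quenched large deviations for multidimensional RWRE were obtained by Zerner \cite{Z98} for nestling i.i.d.\ environments, and by Varadhan \cite{V} for uniformly elliptic ergodic ones. Rosenbluth \cite{R} and Yilmaz \cite{Y} replaced uniform ellipticity by the moment condition \eqref{moment}, and Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} treated general random potentials. These last three works also give variational formulas, which we do not. All of these proofs use the Markov property of the quenched walk, either for subadditivity or to study the environment seen from the particle. An excited walk does not have this property: the second leg of a journey may find that the first leg has eaten its cookies.

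Excited random walks were introduced by Benjamini and Wilson \cite{BW} and extended to random stacks by Zerner \cite{Z05}; see the survey \cite{KZ}. The closest results to ours are those of Peterson \cite{P} and Rassoul-Agha \cite{RA}. Peterson proved an averaged large deviation principle for nearest-neighbor walks on $\Z$ with a bounded number of i.i.d.\ cookies per site. His proof uses a branching process that has no counterpart for $d\ge2$. Rassoul-Agha treated uniformly elliptic non-Markov walks whose transition probabilities depend continuously on the past. As explained in \cite{P}, this applies directly to excited walks only when the cookies are deterministic. Recent work in higher dimensions, such as \cite{BNPS,Q}, concerns the typical behavior of particular models. To our knowledge, a quenched principle for $d\ge2$ was not available even for a single i.i.d.\ cookie per site on top of simple random walk.

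Our approach comes from the paper of Matic and Sivakoff \cite{MS} on deterministic walks in excited environments on $\Z$. They edit the stacks on $O(\sqrt n)$ sites so that the walk no longer backtracks, while its behavior elsewhere is preserved. The edit has subexponential cost and subexponentially many preimages, and walks that do not backtrack can be concatenated. Theorems~\ref{glue} and~\ref{straight} below carry out this plan in our setting, with two changes. First, we cannot delete arrows from the middle of a stack as in \cite{MS}, since every later arrow would then be drawn from a different cookie. We permute the arrows instead. Second, for $d\ge2$ a backtracking excursion may return far from the point where it left, so it cannot be short-circuited. We keep such excursions, and use them as small parts of a much longer path that is straight on the large scale.

The central step is Lemma~\ref{key}. It inserts well-separated unrestricted paths into a chain of straight ones, and shifts the chain sideways so that the two kinds rarely meet. Translating one path to avoid another is an idea of Hamana and Kesten \cite{HK}. Covering a line by favorable intervals of varying lengths is familiar from Steele's proof of the subadditive ergodic theorem \cite{S} and from the quasi-tilings of Ornstein and Weiss \cite{OW}.

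The following example shows the permutation of arrows in a simple case.

\begin{example}
Denote the unit steps of $\Z^2$ by $\mathsf{E,N,W,S}$. The path from $0$ with steps $(\mathsf{ENWS\,ESWN})^m\,\mathsf{EE}$ has the stack $(\mathsf{NS})^m\mathsf E$ at $e_1$. Suppose that the odd cookies at $e_1$ favor $\mathsf N$ and the even ones favor $\mathsf S$. If we first bring the walker from $2e_1$ to $0$ by the steps $\mathsf{WW}$, the stack at $e_1$ becomes $\mathsf W(\mathsf{NS})^m\mathsf E$, and the probability drops exponentially in $m$. Now rearrange this stack as $(\mathsf{NS})^m\mathsf{WE}$. Following the arrows from $2e_1$ produces the path $\mathsf W(\mathsf{NWSE\,SWNE})^m\,\mathsf{WEE}$. It has the same length and endpoint as the concatenation, and the first $2m$ arrows at $e_1$ are again drawn from their original cookies.
\end{example}

\section{Properties of stacks}

In this section $\omega$ is fixed. We write $\xi_x=\xi(\theta_x\omega)$. The \emph{price} of a step from $x$ is $\xi_x$, so a step always has conditional probability at least $e^{-\text{price}}$. Since $\cE$ has at least four elements, $\xi_x\ge\log4>1$. Hence the number of steps in any collection is at most their total price.

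\begin{definition}
An \emph{assembly} is a path cut into consecutive subpaths, each of which is declared to be a \emph{piece} or a \emph{connector}, together with a ranking of the pieces. A step from $x$ is \emph{foreign} if it belongs to a connector, or if some piece of higher rank than its own also steps from $x$. All other steps are \emph{native}. The \emph{price} of the assembly is the total price of its foreign steps.
\end{definition}

For $0<\delta\le1/2$ put
$$\psi(\delta)=\delta\bigl(2+\log(2\,\#\cE)\bigr)-2\delta\log\delta-2(1-\delta)\log(1-\delta),$$
and note that $\psi(\delta)\to0$ as $\delta\to0$. The next theorem says that the pieces of a cheap assembly may be treated as if each were run in an untouched environment.

\begin{theorem}\label{glue}
Let $0<\delta\le1/2$, and let $\cS$ be a set of tuples $(\gamma^1,\dots,\gamma^r)$ of paths with fixed positive lengths $l_1,\dots,l_r$. Suppose that each tuple is the list of pieces, in order, of an assembly $\Gamma$ of length $n$ and price at most $\delta n$. Then to each tuple we can assign a path $\Gamma'$ with the same start, end, length and set of visited sites as $\Gamma$, such that
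\begin{equation}\label{glueY}
\Bigl|Y(\Gamma')-\sum_iY(\gamma^i)\Bigr|\le4\delta n,
\end{equation}
and such that the set $\cS'$ of all these paths satisfies
\begin{equation}\label{gluep}
\sum_{\Gamma'\in\cS'}p_\omega(\Gamma')\ge e^{-\psi(\delta)n}\sum_{(\gamma^1,\dots,\gamma^r)\in\cS}\ \prod_ip_\omega(\gamma^i).
\end{equation}
\end{theorem}

\begin{proof}
We use the following lemma, which is proved below. It is the classical last-exit argument for Eulerian trails \cite{AB}.

\begin{lemma}\label{euler}
Let $\Gamma$ be a path from $a$ to $b$. Permute its stack at each site in any way that leaves the last arrow in the last position. Then the new words are the stacks of a path from $a$ to $b$.
\end{lemma}

At each site list first the native arrows of $\Gamma$ and then the foreign ones, each kind in its original order, except that the last arrow of the stack stays last. Let $\Gamma'$ be the path given by Lemma~\ref{euler}. It uses the same arrows as $\Gamma$, so it has the same length and visits the same sites.

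By \eqref{weights}, $p_\omega$ is a product over the sites $x$ of factors $Q_x(\sigma)\le1$ that depend only on the stack $\sigma$ at $x$. In the same way $Y$ is a sum over sites. Let $\sigma_x$ be the word of native arrows at $x$. It is the entire stack at $x$ of the highest-ranked piece that steps from $x$, and it is empty if there is no such piece. Therefore $\prod_ip_\omega(\gamma^i)\le\prod_xQ_x(\sigma_x)$.

Let $f_x$ be the number of foreign arrows at $x$. If $f_x=0$, the stack of $\Gamma'$ at $x$ is $\sigma_x$. If $f_x\ge1$, this stack and $\sigma_x$ have a common initial segment, after which $\sigma_x$ has at most one more arrow and the stack of $\Gamma'$ has at most $f_x+1\le2f_x$ more. Its factor is thus at least $Q_x(\sigma_x)e^{-2f_x\xi_x}$, and
\begin{equation}\label{onepath}
p_\omega(\Gamma')\ge e^{-2\delta n}\prod_ip_\omega(\gamma^i).
\end{equation}
After cancelling the common initial segment, such a site contributes at most $f_x+1$ terms to each of $Y(\Gamma')$ and $\sum_iY(\gamma^i)$. Since $\sum_xf_x\le\delta n$, this proves \eqref{glueY}.

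It remains to count the tuples that lead to a given $\Gamma'$. Record the set of times at which $\Gamma'$ uses a foreign arrow, and the set of times at which $\Gamma$ does. For each time in the second set, record also the direction of the step and whether it belongs to a connector. The first set determines all the words $\sigma_x$, because the native arrows keep their order. We can then rebuild $\Gamma$ step by step: at a recorded time take the recorded step, and at any other time take the next unused arrow of $\sigma_x$ at the current site $x$. Deleting the connector steps and using the lengths $l_i$ recovers the tuple.

An $n$-element set has at most $\delta^{-\delta n}(1-\delta)^{-(1-\delta)n}$ subsets of size at most $\delta n$. So there are at most $e^{(\psi(\delta)-2\delta)n}$ possible records. With \eqref{onepath} this gives \eqref{gluep}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{euler}]
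Start at $a$ and follow the new stacks until reaching a site whose stack is used up. At each site $x$, the number of incoming arrows minus the number of outgoing arrows is $\one_{x=b}-\one_{x=a}$. Hence the walk can stop only at $b$. The unused arrows then have equal in-degree and out-degree at every site, and none of them leaves $b$.

Suppose that some arrow is unused. Among the sites with unused outgoing arrows, let $x$ be the one whose final departure in $\Gamma$ occurs latest. The last arrow at $x$ is unused; let $x'$ be the site to which it points. Then $x'$ has an unused outgoing arrow, so $x'\ne b$. It follows that $\Gamma$ departs from $x'$ after its final departure from $x$. This contradicts the choice of $x$.
\end{proof}

\section{Ergodic estimates}

This section provides cheap connectors. We begin with a standard form of the ergodic theorem.

\begin{lemma}\label{ergodic}
Let $f\ge0$ be integrable. For almost every $\omega$ and all $M,\eta>0$,
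$$\limsup_{n\to\infty}\ \max_{x\in\Lambda_{Mn}}\ \frac1{\#\Lambda_{\eta n}}\sum_{y\in\Lambda_{\eta n}}f(\theta_{x+y}\omega)\le\E f.$$
\end{lemma}

\begin{proof}
For a box $Q\subset\R^d$ with a corner at the origin, the multiparameter ergodic theorem \cite[\S6.2]{K} states that $n^{-d}\sum_{x\in nQ\cap\Z^d}f(\theta_x\omega)\to\mathrm{vol}(Q)\,\E f$ almost surely. By inclusion and exclusion, this holds simultaneously for all half-open boxes with rational corners. Given $\eta'>\eta$, there is a finite family of such boxes, each of volume at most $(2\eta')^d$, such that every cube $x+\Lambda_{\eta n}$ with $x\in\Lambda_{Mn}$ lies in $nQ$ for some $Q$ in the family. Now let $\eta'\downarrow\eta$.
\end{proof}

Let $d_\omega(x,x')$ be the least total price of a nearest-neighbor path from $x$ to $x'$. All our connectors will be paths that attain this minimum, or initial parts of such paths. Put $D_r(\omega)=\max_{x,x'\in\Lambda_r}d_\omega(x,x')$. The next lemma is a discrete Morrey inequality. Estimates of this kind for stationary first-passage percolation go back to Boivin \cite{B}.

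\begin{lemma}\label{connect}
There is a constant $C_0$ such that $\E D_r\le C_0r$ for all $r\ge1$. Moreover, for almost every $\omega$, all $M,\eta>0$ and all sufficiently large $n$,
\begin{equation}\label{macro}
d_\omega(x,x')\le C_0\eta n\qquad\text{whenever }x\in\Lambda_{Mn}\text{ and }|x-x'|\le\eta n.
\end{equation}
\end{lemma}

\begin{proof}
Choose a lattice cube $Q$ of side $2^m$ with $\Lambda_r\subset Q\subset\Lambda_{4r}$. For $x\in\Lambda_r$, let $\{x\}=Q_0\subset\dots\subset Q_m=Q$ be the dyadic subcubes that contain $x$. Let $U_j$ be independent uniform points of $Q_j$. Join $U_{j-1}$ to $U_j$ by changing the coordinates one at a time, in order.

This path stays in $Q_j$. A given site can lie on its $i$th leg only if $d-1$ independent uniform coordinates take prescribed values, which has probability at most $2^{-(j-1)(d-1)}$. By H\"older's inequality, the expected sum of $\xi_y$ over the sites of the path is at most
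$$d\,2^{-(j-1)(d-1)}\sum_{y\in Q_j}\xi_y\le d\,2^{d-1}\,2^{j(1-d/\alpha)}\Bigl(\sum_{y\in Q}\xi_y^\alpha\Bigr)^{1/\alpha}.$$
Sum over $j\le m$, using $\alpha>d$, and join $x'$ to the same point $U_m$ in the same way. We obtain
$$D_r\le C(d,\alpha)\,r\Bigl(\frac1{\#\Lambda_{4r}}\sum_{y\in\Lambda_{4r}}\xi_y^\alpha\Bigr)^{1/\alpha}.$$
The first claim follows from Jensen's inequality, and the second from Lemma~\ref{ergodic} applied to $\xi^\alpha$.
\end{proof}

For $v\in\R^d$ and $\eps>0$ let $T_n(v,\eps)$ be the event that $|X_n-nv|\le\eps n$ and that all of $X_0,\dots,X_n$ lie within distance $\eps n$ of the segment from $0$ to $nv$. It depends only on the endpoint and on the set of visited sites, so it is preserved by the rearrangement in Theorem~\ref{glue}.

\begin{corollary}\label{finite}
Let $v\in\conv\cE$ and $\eps>0$. The random variables $-\frac1n\log P_{0,\omega}(T_n(v,\eps))$, for $n$ large, are uniformly integrable, and their upper limit is almost surely at most $\E\xi$.
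\end{corollary}

\begin{proof}
Write $v$ as a convex combination of steps. Using the steps with the corresponding frequencies gives an infinite path $\gamma$ from $0$ with $|\gamma_t-tv|=o(t)$. For large $n$ the variable in question is at most $\frac1n\sum_{t<n}\xi_{\gamma_t}$. These averages of identically distributed integrable variables are uniformly integrable.

Let $\eta>0$. By Lemma~\ref{ergodic}, for large $n$ there is $y\in\Lambda_{\eta n}$ with $\sum_{t<n}\xi_{y+\gamma_t}\le(\E\xi+\eta)n$. Go from $0$ to $y$ by a connector, then follow $y+\gamma$ until time $n$. By \eqref{macro} this path has total price at most $(\E\xi+\eta+C_0\eta)n$, and it belongs to $T_n(v,\eps)$ if $\eta$ is small. Let $\eta\to0$.
\end{proof}

\section{Large deviations}

We define two rates, an optimistic one for unrestricted paths and a pessimistic one for straight paths. The first gives the upper bound \eqref{upper}, and the second gives the lower bound \eqref{lower}. The work lies in proving that they are equal.

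\subsection{Definitions}
For $z=(v,u)\in\R^d\times\R^k$ and $\eps>0$ let
\begin{align*}
T_n^*(z,\eps)&=T_n(v,\eps)\cap\{|Y_n-nu|\le\eps n\},\\
f(z,\eps,\omega)&=\liminf_{n\to\infty}\ -\frac1n\log P_{0,\omega}(|Z_n-nz|\le\eps n).
\end{align*}

\begin{definition}\label{rates}
The \emph{unrestricted rate} and the \emph{straight rate} are
\begin{align*}
I(z)&=\sup_{\eps>0}\ \esssup_\omega f(z,\eps,\omega),\\
J(z)&=\sup_{\eps>0}\ \esssup_\omega\ \limsup_{n\to\infty}\ -\frac1n\log P_{0,\omega}(T_n^*(z,\eps)).
\end{align*}
\end{definition}

Clearly $I\le J$, and $I(v,u)=\infty$ unless $v\in\conv\cE$ and $|u|\le1$. If $|z-z'|\le\eps/2$, each of the events defined by $(z',\eps/2)$ is contained in the corresponding event defined by $(z,\eps)$. Hence $I$ and $J$ are lower semicontinuous.

\begin{lemma}\label{upperlemma}
For almost every $\omega$, inequality \eqref{upper} holds for all closed sets $V$.
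\end{lemma}

\begin{proof}
Fix $x\in\Z^d$ and a connector from $x$ to $0$. Placing it in front of a path from $0$ gives an assembly whose price does not depend on that path. Theorem~\ref{glue}, with $\delta$ arbitrarily small, shows that $f(z,2\eps,\theta_x\omega)\le f(z,\eps,\omega)$. The supremum of the left side over $x$ is shift invariant, hence almost surely constant. It is also at least $f(z,2\eps,\omega)$. Therefore
$$f(z,\eps,\omega)\ge\esssup_{\omega'}f(z,2\eps,\omega')\quad\text{almost surely.}$$

Given an integer $m\ge1$, we can thus choose for each $z$ a deterministic $\eps_z\le1/m$ such that $f(z,\eps_z,\omega)\ge\min\{I(z)-1/m,\,m\}$ almost surely. Finitely many of the balls with center $z$ and radius $\eps_z$ cover the compact set $\conv\cE\times[-1,1]^k$, which contains $Z_n/n$. Outside a null set that does not depend on $V$, the left side of \eqref{upper} is then at most
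$$-\inf\bigl\{\min\{I(z)-1/m,\,m\}:\ \mathrm{dist}(z,V)\le1/m\bigr\}$$
for every $m$. Since $I$ is lower semicontinuous and infinite outside a compact set, letting $m\to\infty$ gives \eqref{upper}.
\end{proof}

\subsection{Straightening results}
The next theorem states that excluding macroscopic backtracking costs nothing on the exponential scale. It plays the role that \cite[Theorem 3]{MS} plays on $\Z$.

\begin{theorem}\label{straight}
$J(z)=I(z)$ for all $z\in\R^{d+k}$.
\end{theorem}

\begin{proof}
Let $z=(v,u)$ with $a=I(z)<\infty$. We must show that $J(z)\le a$. As we do not yet know that $J(z)$ is finite, we replace the constraint on $Y_n$ by a penalty. For $K\ge1$ put
\begin{align*}
c_n(\eps,\omega)&=\min_{\rho\ge0}\Bigl\{K\rho-\log P_{0,\omega}\bigl(T_n(v,\eps),\ |Y_n-nu|\le\rho\bigr)\Bigr\},\\
J_K&=\sup_{\eps>0}\ \esssup_\omega\ \limsup_{n\to\infty}\ \frac{c_n(\eps,\omega)}n.
\end{align*}
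Taking $\rho=2n$ in the minimum and using Corollary~\ref{finite}, we see that $J_K\le2K+\E\xi$ and that the variables $c_n(\eps,\cdot)/n$, for $n$ large, are uniformly integrable. The following lemma is proved after the theorem.

\begin{lemma}\label{key}
If $v\ne0$, then $J_K\le a$ for every $K\ge1$.
\end{lemma}

Suppose first that $v\neq0$. Given $\eps>0$, take $K=(a+\eps)/\eps$. Almost surely $c_n(\eps,\omega)\le(a+\eps)n$ for large $n$. The minimizing $\rho$ is then at most $\eps n$, so $P_{0,\omega}(T_n^*(z,\eps))\ge e^{-(a+\eps)n}$. Since these events decrease as $\eps\downarrow0$, we get $J(z)\le a$.

Now let $v=0$ and $0<\eta\le1/(2C_0)$. Almost surely there are arbitrarily large $m$ with $P_{0,\omega}(|Z_m-mz|\le\eta m)\ge e^{-(a+\eta)m}$. Extend each path in this event by a connector to $\lfloor\eta m\rfloor e_1$. By \eqref{macro}, its price and its length $l$ are at most $2C_0\eta m$. Keep only the value of $l$ that carries the most probability, which loses a factor of at most $m+1$, and put $n=m+l$. The extended paths have $Z_n/n$ in the compact set
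$$V_\eta=\{(v',u'):\ \eta/3\le|v'|\le\eta,\ |u'-u|\le C\eta\},$$
and their total probability is at least $e^{-(a+C\eta)n}$, with $C$ independent of $\eta$. By Lemma~\ref{upperlemma} there is $z_\eta\in V_\eta$ with $I(z_\eta)\le a+C\eta$. By the case already treated, $J(z_\eta)\le a+C\eta$. Since $z_\eta\to z$ as $\eta\to0$ and $J$ is lower semicontinuous, $J(z)\le a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that $a<J_K$. Put $H=2L/|v|\ge2$, and let $\eps>0$ be small. The letter $C$ denotes constants that may depend on the model, on $z$ and on $K$, but not on $\eps$, $\omega$, $n$ or any of the parameters $s,B,R,m_0,m_1$. We choose these parameters in the order listed, and then let $n\to\infty$.

\smallskip
\emph{Step 1: short pieces.}
By the definition of $J_K$ and uniform integrability, there is an integer $s\ge1/\eps$ with $\E\,(c_s(\eps,\cdot)-J_Ks)^+\le\eps s$. Let $\Xi=\max_{x\in\Lambda_{Ls}}\xi_x$, and choose $B\ge1$ with $\E[\Xi\,\one_{\Xi>B}]\le\eps$. By Lemma~\ref{connect}, the function
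$$g=(c_s(\eps,\cdot)-J_Ks)^++D_{6\eps s}+s\,\Xi\,\one_{\Xi>B}$$
satisfies $\E g\le C\eps s$.

For each site $h$, let $\rho(h)$ attain the minimum in $c_s(\eps,\theta_h\omega)$. A \emph{short piece at $h$} is a path $\gamma$ of length $s$ from $h$ such that $\gamma-h$ lies in $T_s(v,\eps)$ and $|Y(\gamma)-su|\le\rho(h)$. The short pieces at $h$ have total probability
\begin{equation}\label{shortprob}
\exp\{K\rho(h)-c_s(\eps,\theta_h\omega)\}.
\end{equation}

Put $b=(1+4\eps/|v|)s$ and $x_j=\lfloor jbv\rfloor$ for $j\ge0$, rounding each coordinate down. For any $y\in\Z^d$, a short piece at $y+x_j$ stays at distance less than $\eps s+1$ from the segment $y+[jb,jb+s]v$. These segments are at least $4\eps s$ apart. Hence short pieces at $y+x_j$ with different $j$ are disjoint. Moreover, a short piece at $y+x_j$ ends within distance $5\eps s+1\le6\eps s$ of $y+x_{j+1}$.

Next choose $R$ so large that for every $x\in\Z^d$
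\begin{equation}\label{avoid}
\frac1{\#\Lambda_R}\sum_{y\in\Lambda_R}\#\{j\ge0:\ |x-y-x_j|\le Ls\}\le\frac\eps{sB}.
\end{equation}
This is where we use $d\ge2$. Only indices with $|x-x_j|\le R+Ls$ can occur. There are $O(R)$ of them, uniformly in $x$, and each occurs for at most $\#\Lambda_{Ls}$ values of $y$. So the left side of \eqref{avoid} is $O(R^{1-d})$.

\smallskip
\emph{Step 2: long pieces.}
Call $\omega$ \emph{$m$-good} if
\begin{itemize}
\item[(i)] $P_{0,\omega}(|Z_m-mz|\le\eps m)\ge e^{-(a+\eps)m}$, and
\item[(ii)] $d_\omega(x,x')\le10C_0\eps m$ whenever $x\in\Lambda_{Lm}$ and $|x-x'|\le10\eps m$.
\end{itemize}
Almost surely (i) holds for infinitely many $m$, by the definition of $I$, and (ii) holds for all large $m$, by \eqref{macro}. Put $m_0=\lceil(Ls+R+1)/\eps\rceil$. Choose $m_1$ so large that the event
$$\mathrm{Bad}=\{\omega\text{ is not $m$-good for any }m\in[m_0,m_1]\}$$
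has probability at most $\eps$.

\smallskip
\emph{Step 3: placing the long pieces.}
Let $N=\lfloor(1-C_1\eps)n/s\rfloor$, where the constant $C_1$ will be fixed in Step 5. Until then we use only $n/2\le Ns\le n$, so no earlier constant depends on $C_1$. The function
$$G=s\,\one_{\mathrm{Bad}}+\frac1{\#\Lambda_R}\sum_{y\in\Lambda_R}g\circ\theta_y$$
has mean at most $C\eps s$. Apply Lemma~\ref{ergodic} to the cubes $x_j+\Lambda_{\eps n}$ and sum over $j$. For almost every $\omega$ and all large $n$, we find $y_0\in\Lambda_{\eps n}$ with
\begin{equation}\label{line}
\sum_{j=0}^NG(\theta_{y_0+x_j}\omega)\le C\eps n.
\end{equation}
Fix such $\omega$, $n$ and $y_0$.

If $\eps$ is small and $n$ is large, \eqref{line} implies that for at least $N/2$ indices $j\in[0,N-\lceil m_1/s\rceil]$ the environment $\theta_{y_0+x_j}\omega$ is $m(j)$-good for some $m(j)\in[m_0,m_1]$. To each such $j$ attach the interval with center $j$ and radius $Hm(j)/s$. Go through these intervals in order of decreasing length, and keep an interval if it is disjoint from all those already kept. Let $\cJ$ be the set of centers of the kept intervals.

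Each of the original centers is within distance $2Hm(j)/s$ of some $j\in\cJ$. One $j\in\cJ$ accounts in this way for at most $5Hm(j)/s$ integers. Therefore
\begin{equation}\label{fraction}
\Sigma:=\sum_{j\in\cJ}m(j)\ge\frac{Ns}{10H}\ge\frac n{20H}.
\end{equation}

For $j\in\cJ$ put $l(j)=\lceil m(j)/s\rceil\le2m(j)/s$. The blocks $\{j,\dots,j+l(j)-1\}$ lie in the kept intervals, so they are disjoint subsets of $\{0,\dots,N-1\}$. In particular $\Sigma\le Ns$. Call the remaining indices in $\{0,\dots,N-1\}$ \emph{free}.

A \emph{long piece} for $j\in\cJ$ is a path $\gamma$ of length $m(j)$ from $y_0+x_j$ whose pair (displacement, $Y(\gamma)$) is within $\eps m(j)$ of $m(j)z$. By (i), these paths have total probability at least $e^{-(a+\eps)m(j)}$. For distinct $j,j'\in\cJ$ we have
$$|x_j-x_{j'}|\ge|j-j'|\,s|v|-1>2L(m(j)+m(j'))-1\ge L(m(j)+m(j')).$$
So long pieces for different indices are disjoint.

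\smallskip
\emph{Step 4: placing the short pieces.}
Choose one long piece for each $j\in\cJ$, and let $\mathcal R$ be the set of sites from which they step. Then $\#\mathcal R\le n$. For $y\in y_0+\Lambda_R$ put
$$\Phi(y)=\sum_{j=0}^Ng(\theta_{y+x_j}\omega)+sB\cdot\#\{j:\ (y+x_j+\Lambda_{Ls})\cap\mathcal R\ne\emptyset\}.$$
By \eqref{line} and \eqref{avoid}, the average of $\Phi(y)$ over $y\in y_0+\Lambda_R$ is at most $C\eps n$. Thus for every choice of long pieces some $y$ satisfies $\Phi(y)\le C\eps n$.

By the pigeonhole principle, a single $y$ has this property for a set $\mathcal L$ of choices $(\gamma^j)_{j\in\cJ}$ with
\begin{equation}\label{longprob}
\sum_{\mathcal L}\ \prod_{j\in\cJ}p_\omega(\gamma^j)\ge\frac{e^{-(a+\eps)\Sigma}}{\#\Lambda_R}.
\end{equation}
Fix this $y$ and write $h_j=y+x_j$. Let $\cS$ consist of all tuples made of a choice in $\mathcal L$ and one short piece at $h_j$ for each free $j$, listed in order of their indices.

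\smallskip
\emph{Step 5: the assembly.}
Given a tuple in $\cS$, go from $0$ to $h_0$ by a connector. Then continue from $h_j$ as follows, until $h_N$ is reached.
\begin{itemize}
\item If $j$ is free, follow the short piece at $h_j$ and then a connector to $h_{j+1}$.
\item If $j\in\cJ$, follow a connector to $y_0+x_j$, then the long piece, and then a connector to $h_{j+l(j)}$.
\end{itemize}
Rank all long pieces above all short ones. Pieces of the same kind are disjoint. So the foreign steps are the connector steps, together with the steps of short pieces from sites in $\mathcal R$. We bound their prices in turn.

The first connector has price at most $2C_0\eps n$, by \eqref{macro}.

The connector after the short piece at $h_j$ has price at most $D_{6\eps s}(\theta_{h_{j+1}}\omega)$. That piece has foreign steps only if $h_j+\Lambda_{Ls}$ meets $\mathcal R$, and then their price is at most $s\,\Xi(\theta_{h_j}\omega)$. Since $\Xi\le B+\Xi\,\one_{\Xi>B}$, the sum of these prices over all free $j$ is at most $\Phi(y)\le C\eps n$.

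Consider a long piece of length $m=m(j)$, and write $l=l(j)$. The connector before it joins sites at distance at most $R\le\eps m$. The connector after it joins sites at distance at most
$$\eps m+(lb-m)|v|+R+1\le\eps m+4\eps ls+Ls+R+1\le10\eps m.$$
By (ii), all such connectors together have price at most $20C_0\eps\Sigma\le20C_0\eps n$.

The total price so far is therefore at most $C_1\eps n$, for a constant $C_1$ which we now fix. The total length $t_*$ of the pieces satisfies $Ns-\eps n\le t_*\le Ns$, because $0\le l(j)s-m(j)<s\le\eps m(j)$. So the length of the path built so far lies between $n-(C_1+2)\eps n$ and $n$. Complete it to length exactly $n$ by an initial part of a connector from $h_N$ to $h_N+\lceil(C_1+2)\eps n\rceil e_1$. By \eqref{macro}, the resulting assembly $\Gamma$ still has price at most $C\eps n$.

All the sites $h_j$ lie within $C\eps n$ of the segment from $0$ to $nv$, and $|h_N-nv|\le C\eps n$. Each piece has length at most $m_1$, and the connectors have total length at most $C\eps n$. Hence $\Gamma$ lies in $T_n(v,C\eps)$ when $n$ is large.

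\smallskip
\emph{Step 6: conclusion.}
Apply Theorem~\ref{glue} to $\cS$ with $\delta=C\eps$. The paths $\Gamma'$ lie in $T_n(v,C\eps)$. By \eqref{glueY} and the bound $n-t_*\le C\eps n$, they satisfy
$$|Y(\Gamma')-nu|\le\rho:=\sum_{j\text{ free}}\rho(h_j)+C\eps n.$$
Use this $\rho$ in the definition of $c_n$. From \eqref{gluep}, \eqref{shortprob} and \eqref{longprob} we get
$$c_n(C\eps,\omega)\le\sum_{j\text{ free}}c_s(\eps,\theta_{h_j}\omega)+(a+\eps)\Sigma+\log\#\Lambda_R+\bigl(C\eps+\psi(C\eps)\bigr)n.$$
There are at most $(n-\Sigma)/s$ free indices, so the sum on the right is at most $J_K(n-\Sigma)+\Phi(y)$. By \eqref{fraction}, almost surely
$$\limsup_{n\to\infty}\frac{c_n(C\eps,\omega)}n\le J_K-\frac{J_K-a}{20H}+C\eps+\psi(C\eps).$$
The quantity $c_n(\eps',\omega)$ is nonincreasing in $\eps'$. Letting $\eps\to0$ therefore gives $J_K\le J_K-(J_K-a)/(20H)$. This is impossible, since $a<J_K<\infty$.
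\end{proof}

\subsection{Large deviations}
We can now deduce the main result, apart from the convexity of $I$, which is proved in Section~\ref{sec:rate}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be as in Definition~\ref{rates}. The upper bound is Lemma~\ref{upperlemma}. Let $U$ be an open ball with rational center and radius, and let $z\in U$. For small $\eps$ we have $T_n^*(z,\eps)\subset\{Z_n/n\in U\}$. By Theorem~\ref{straight}, almost surely
$$\liminf_{n\to\infty}\frac1n\log P_{0,\omega}(Z_n/n\in U)\ge-J(z)=-I(z).$$
Taking a sequence of points $z$ along which $I$ tends to $\inf_UI$ proves \eqref{lower} for $U$. There are countably many such balls, and every open set is a union of them. So, outside a single null set, \eqref{lower} holds for all open sets.
\end{proof}

\section{Case $d=1$}\label{sec:one}

On $\Z$ there is no room to shift one path away from another. The following example shows that this affects the result, and not only the proof.

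\begin{theorem}
Let $d=1$ and $\cE=\{-1,1,2\}$. Suppose that at every site the first cookie gives the steps $-1,1,2$ the probabilities $\delta,\,1-\delta-\delta^2,\,\delta^2$, and that all later cookies give them the probabilities $\delta^2,\,\delta^2,\,1-2\delta^2$. If $\delta>0$ is small enough, then $X_n/n$ does not satisfy a large deviation principle with a convex rate function.
\end{theorem}

\begin{proof}
Suppose that it satisfies one with rate function $I$. The two paths with constant steps $1$ and $-1$ show that $I(1)\le-\log(1-\delta-\delta^2)$ and $I(-1)\le\log(1/\delta)$.

Consider a path of length $n$ with $|X_n|\le\eps n$. Let $n_1$ and $n_2$ be the numbers of steps $-1$ and $+1$ taken on first visits. Let $n_3$ be the number of steps $+2$ taken on later visits, and let $n_4$ count all other steps. The path has probability at most $\delta^{n_1+2n_4}$.

Let $r$ be the difference between its maximum and its minimum. The path makes at least $r-\eps n$ steps to the left, so $n_1+n_4\ge r-\eps n$. It makes at most $r+1$ first visits, so $n_1+n_2\le r+1$. Hence $n_2\le n_4+\eps n+1$. From $X_n\le\eps n$ we also get $2n_3\le n_1+n_4+\eps n$. Therefore
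$$n=n_1+n_2+n_3+n_4\le\tfrac32n_1+\tfrac52n_4+\tfrac32\eps n+1,$$
which gives $n_1+2n_4\ge\frac23(n-1)-\eps n$. There are at most $3^n$ paths, so letting $\eps\to0$ yields $I(0)\ge\frac23\log(1/\delta)-\log3$. For small $\delta$ this exceeds $\frac12(I(1)+I(-1))$.
\end{proof}

\section{Properties of the rate function}\label{sec:rate}

We return to $d\ge2$. Let $E_{0,\omega}$ denote expectation under $P_{0,\omega}$.

\begin{theorem}
The function $I$ is convex. For almost every $\omega$ and all $\lambda\in\R^{d+k}$ the limit
$$\Psi(\lambda)=\lim_{n\to\infty}\frac1n\log E_{0,\omega}\,e^{\lambda\cdot Z_n}$$
exists and is deterministic, and $I(z)=\sup_\lambda\{\lambda\cdot z-\Psi(\lambda)\}$. The rate function $I_X(v)=\min_uI(v,u)$ of $X_n/n$ is infinite outside $\conv\cE$. On $\conv\cE$ it is continuous and at most $\E\xi$.
\end{theorem}

\begin{proof}
Let $z_i=(v_i,u_i)$, $i=1,2$, be points where $I$ is finite. Let $t\in(0,1)$ and $z=tz_1+(1-t)z_2$. Since $d\ge2$, there is a Euclidean unit vector $\nu$ with $\nu\cdot v_1\ge0$ and $\nu\cdot v_2\ge0$. Fix a small $\eps>0$, and put
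$$n_1=\lfloor tn\rfloor,\qquad n_2=n-n_1,\qquad x=\lfloor n_1v_1+3d\eps n\,\nu\rfloor.$$
By Theorem~\ref{straight} and stationarity, the two inequalities
\begin{align*}
P_{0,\omega}(T^*_{n_1}(z_1,\eps))&\ge e^{-(I(z_1)+\eps)n_1},\\
P_{0,\theta_x\omega}(T^*_{n_2}(z_2,\eps))&\ge e^{-(I(z_2)+\eps)n_2}
\end{align*}
hold together with $\PP$-probability tending to one. So almost surely they hold together for infinitely many $n$.

Take a path from the first event, and the translate by $x$ of a path from the second. The sites $y$ of the first path satisfy $\nu\cdot y\le n_1\nu\cdot v_1+d\eps n$. Those of the second satisfy $\nu\cdot y\ge n_1\nu\cdot v_1+2d\eps n-d$. The two paths are therefore disjoint for large $n$. Join them by a connector. By \eqref{macro}, its price and its length $l$ are at most $4dC_0\eps n$, and its steps are the only foreign ones.

Keep the value of $l$ that carries the most weight, which loses a factor of at most $n+1$. Apply Theorem~\ref{glue} to the resulting assemblies of length $n+l$. We obtain, almost surely,
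$$f(z,C\eps,\omega)\le tI(z_1)+(1-t)I(z_2)+\eps+\psi(C\eps),$$
with $C$ independent of $\eps$. Letting $\eps\to0$ proves that $I$ is convex.

Since $Z_n/n$ is bounded, Varadhan's lemma shows that $\Psi$ exists and is the Legendre transform of $I$. Convexity and lower semicontinuity then give the inverse formula; see \cite[Theorem 4.5.10]{DZ}.

By the contraction principle $I_X$ is the rate function of $X_n/n$, and it is convex and lower semicontinuous. It is infinite outside $\conv\cE$. Corollary~\ref{finite} and the upper bound show that $I_X\le\E\xi$ on $\conv\cE$. Finally, a lower semicontinuous convex function that is finite on a polytope is continuous on it \cite[Theorem 10.2]{Ro}.
\end{proof}

\end{document}
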